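\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\BP{{\mathbb P}}
\def\BE{{\mathbb E}}
\def\calc{{\mathcal C}}
\def\cald{{\mathcal D}}
\def\cala{{\mathcal A}}
\def\bfd{{\bf d}}
\def\eps{\varepsilon}
\def\proof{\noindent{\bf Proof\ \ }}
\def\qed{\hfill\mbox{\rule{0.5em}{0.5em}}\medskip}

\begin{document}

\title{Asymptotic enumeration of $k$-covers and line graphs of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cameron, Prellberg and Stark gave asymptotic formulae for the numbers of $2$-covers of $[n]$ and of line graphs on $[n]$. We enumerate the $k$-covers and the proper $k$-covers of $[n]$ for every $k$, with relative error $O(\log^2n/n)$ uniformly in $k$, and we obtain similar formulae for restricted covers when $k\ge3$.

We also find an asymptotic formula for the number $l_{n,k}$ of labelled line graphs of $k$-uniform hypergraphs when $3\le k\le cn/\log n$. This range extends to within a constant factor of the point at which almost every graph is such a line graph. If $u_{n,k}$ is the number of $k$-uniform hypergraphs with $n$ labelled edges and no isolated vertices, then for $k\ge3$
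$$
\frac{l_{n,k}}{u_{n,k}}\to e^{-4\kappa}\qquad\mbox{whenever}\qquad \frac{k\log^3n}{n}\to\kappa\in[0,\infty].
$$

Covers are counted by saddle point methods, and line graphs by concentration inequalities and switchings.
\end{abstract}

\noindent{\sc keywords: asymptotic enumeration, covers, hypergraphs, line graphs}

\section{Introduction}

By a {\em $k$-cover} of $[n]=\{1,\ldots,n\}$ we mean a multiset of nonempty subsets of $[n]$, called {\em blocks}, with every element of $[n]$ in exactly $k$ blocks. Blocks are always counted with multiplicity. The cover is {\em proper} if no block is repeated, and {\em restricted} if no two elements lie in the same $k$ blocks.

The {\em line graph} of a hypergraph has a vertex for each edge of the hypergraph, two vertices being adjacent when the corresponding edges meet.

Write $s_{n,k}$, $t_{n,k}$, $u_{n,k}$ and $v_{n,k}$ for the numbers of all, proper, restricted, and restricted proper $k$-covers of $[n]$, respectively. Write $l_{n,k}$ for the number of graphs on $[n]$ which are line graphs of $k$-uniform hypergraphs without repeated edges. Throughout, $n$ is large and implied constants are absolute unless we say otherwise.

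Let $\eps=\pm1$, and assume $k\le2^{n-2}$ if $\eps=-1$. Let $x\in(0,1]$ be the unique solution of
\begin{equation}\label{saddle}
\sum_{j=1}^n\binom{n-1}{j-1}\frac{x^j}{1-\eps x^j}=k.
\end{equation}
Put $\sigma_j^2=x^j/(1-\eps x^j)^2$ and
$$
F=\prod_{j=1}^n(1-\eps x^j)^{-\eps\binom nj},\qquad
\alpha=\sum_{j=1}^{n-1}\binom{n-2}{j-1}\sigma_j^2,\qquad
\beta=\sum_{j=1}^nj\binom{n-1}{j-1}\sigma_j^2,
$$
and define
$$
\Phi_\eps=\frac{F}{x^{nk}\sqrt{\alpha^{n-1}\beta}}\left(\frac{k^{k+1/2}}{e^kk!}\right)^n.
$$

\begin{theorem}\label{covers}
Uniformly for all $k\ge1$ in the first formula, and for $1\le k\le2^{n-2}$ in the second,
$$
s_{n,k}=\Phi_{+1}\left(1+O\left(\frac{\log^2n}{n}\right)\right),\qquad
t_{n,k}=\Phi_{-1}\left(1+O\left(\frac{\log^2n}{n}\right)\right).
$$
If also $k\ge3$, the same formulae hold for $u_{n,k}$ and $v_{n,k}$ respectively, with $\log^3n$ in place of $\log^2n$.
\end{theorem}

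Nothing is lost by assuming $k\le2^{n-2}$ for proper covers; see Proposition~\ref{symmetry}. We shall also see that
\begin{equation}\label{transition}
t_{n,k}/s_{n,k}\to\exp\bigl(1-e^{a^2}\bigr)\qquad\mbox{if}\quad(\log k)/\sqrt n\to a\in[0,\infty).
\end{equation}

For line graphs we need Lambert's function $w=W(nk)$, the positive solution of $we^w=nk$. Let $\lambda=kw/n$. Let $\delta_j$ be the probability that a random graph on $j$ vertices, with edges present independently with probability $e^{-\lambda}$, is disconnected. Put
$$
\Lambda=\sum_{j\ge2}\delta_j\frac{w^j}{j!}.
$$

\begin{theorem}\label{lines}
There is an absolute constant $c>0$ such that, uniformly for $3\le k\le cn/\log n$,
\begin{equation}\label{lasymp}
l_{n,k}=s_{n,k}\,e^{-\Lambda}\bigl(1+O(n^{-1/5})\bigr).
\end{equation}
Moreover, for any sequence $k=k(n)\ge3$ with $k\log^3n/n\to\kappa\in[0,\infty]$,
\begin{equation}\label{threshold}
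l_{n,k}/u_{n,k}\to e^{-4\kappa}.
\end{equation}
In particular, $l_{n,k}\sim u_{n,k}$ if and only if $k=o(n/\log^3n)$.
\end{theorem}

A theorem of F\"uredi and Kantor implies that $l_{n,k}\sim2^{\binom n2}$ for $k\ge Cn/\log n$; see Section~2.1. We do not obtain an asymptotic formula for $l_{n,k}$ in the remaining window $cn/\log n<k<Cn/\log n$, and we make no attempt to optimize $c$.

Section~2 relates covers to hypergraphs and to random matrices. Theorem~\ref{covers} is proved in Section~3, for $k\le n^{20}$ in Section~3.2 and for larger $k$ in Section~3.3. Formula (\ref{lasymp}) is proved in Sections~4.1--4.3, and (\ref{threshold}) in Section~4.4.

Cameron, Prellberg and Stark \cite{CPS} found the asymptotics of all five quantities for $k=2$, showing in particular that $u_{n,2}\sim v_{n,2}\sim l_{n,2}$. The enumeration of $2$-covers goes back to Comtet \cite{Co}. Bender \cite{Be} gave asymptotic formulae for partitions of multisets with bounded multiplicities, so what is new in Theorem~\ref{covers} is that $k$ may grow arbitrarily with $n$. For large $k$ we use the maximum entropy method of Barvinok and Hartigan \cite{BH}. Related enumerations are those of uniform hypergraphs with given degrees \cite{KLW} and of correlation-immune Boolean functions \cite{CGGMR}.

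The count of line graphs in \cite{CPS} rests on Whitney's theorem, which fails for $k\ge3$, and we know of no earlier asymptotic formula for $l_{n,k}$ in the range of (\ref{lasymp}). Recovering blocks as maximal cliques is a familiar idea, used for random intersection graphs in \cite{NRS,GRS}; the recovery of random hypergraphs with edges of bounded size from their projections is studied in \cite{BGP}. Here recovery has to be carried out within a class of covers whose proportion $e^{-\Lambda}$ may be smaller than any power of $n$. For this we use switchings, in the spirit of McKay and Wormald \cite{MW}.

\section{$k$-covers, line graphs and matrices}

\subsection{$k$-covers and hypergraphs}

Given a $k$-cover $\calc$, take its blocks as vertices, and for $i\in[n]$ let the $i$th edge consist of the blocks containing $i$. This is a bijection from $k$-covers to $k$-uniform hypergraphs with $n$ labelled, possibly repeated, edges and with unlabelled vertices, none isolated. Restricted covers correspond to hypergraphs without repeated edges. The line graph of the hypergraph is the graph $G(\calc)$ on $[n]$ in which two elements are adjacent when some block contains both. This is the classical description of Krausz and Berge. Thus $l_{n,k}$ is the number of distinct graphs $G(\calc)$ with $\calc$ restricted.

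F\"uredi and Kantor \cite{FK} (see also \cite{GPW}) proved that, for some constant $C_0$, the edges of almost every graph on $[n]$ can be covered by cliques with each vertex in at most $C_0n/\log n$ of them. If $k>C_0n/\log n$, adding singletons turns such a family into a $k$-cover. This cover contains every singleton and so is restricted. Hence $l_{n,k}\sim2^{\binom n2}$ for these $k$.

\begin{proposition}\label{symmetry}
If $2^{n-2}<k\le2^{n-1}$, then $v_{n,k}=t_{n,k}=t_{n,2^{n-1}-k}$, where $t_{n,0}=1$. If $k>2^{n-1}$, then $t_{n,k}=0$.
\end{proposition}
\proof An element lies in $2^{n-1}$ subsets of $[n]$, and a pair lies in $2^{n-2}$. This gives the last assertion and the first equality. For the second equality, replace a proper cover by the family of nonempty sets which are not among its blocks. \qed

Call a pair of elements {\em private} if it lies in exactly one block. The {\em private graph} of a block $B$ has vertex set $B$, and its edges are the private pairs in $B$. The block is {\em splittable} if this graph is disconnected. Let $X(\calc)$ be the number of splittable blocks, and call $\calc$ {\em irreducible} if $X(\calc)=0$.

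\begin{proposition}\label{upper}
The number of irreducible $k$-covers of $[n]$ is at least $l_{n,k}$.
\end{proposition}
\proof A splittable block can be divided into two nonempty parts with no private pair between them. Replacing it by these parts gives a $k$-cover with the same graph. So among the $k$-covers with a given graph, one with the most blocks is irreducible. \qed

\subsection{$k$-covers and random matrices}

Define the following analogue of Dobi\'nski's sum:
$$
M=M_{n,k}=e^{-1}\sum_{m\ge k}\frac1{m!}\binom mk^n.
$$
Choose $m$ with probability $\binom mk^n/(eMm!)$, and then choose $k$-subsets $K_1,\ldots,K_n$ of $[m]$ independently and uniformly. Regard the $K_i$ as the columns of an $m\times n$ zero-one matrix, and identify row $j$ with the set $\{i:j\in K_i\}$. The nonempty rows form a $k$-cover. We call this the {\em matrix model}.

\begin{proposition}\label{model}
The matrix model produces $\calc$ with probability $1/(M\gamma(\calc))$, where $\gamma(\calc)$ is the product of the factorials of the multiplicities of the distinct blocks. In particular, $t_{n,k}\le M\le s_{n,k}$.
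\end{proposition}
\proof Each possible matrix with $m$ rows has probability $1/(eMm!)$. A cover with $b$ blocks arises from $m!/((m-b)!\,\gamma(\calc))$ of them. Now sum over $m\ge b$. \qed

\section{$k$-covers: an analytic approach}

From now on $L=\log n$.

\subsection{Technical results}

Define $y>0$ by $y(1+y)^{n-1}=k$, and put
$$
\mu=(1+y)^n=k+\frac ky,\qquad
\Phi_0=\frac{e^{\mu-1}}{y^{nk}}\left(\frac{k^k}{e^kk!}\right)^n\sqrt{\frac{\mu}{1+ny}}.
$$
In this subsection $1\le k\le n^{20}$, so $y\asymp L/n$ and $\mu\asymp nk/L$. Call $m$ {\em central} if $|m-\mu|\le\mu^{3/5}$.

\begin{lemma}\label{laplace}
We have $M=\Phi_0(1+O(L^2/n))$. In the matrix model, $m$ is central with probability $1-O(\exp(-\mu^{1/5}))$.
\end{lemma}
\proof The terms of $eM$ are $e^{\phi(m)}$, where
$$
\phi(m)=n\sum_{i=0}^{k-1}\log(m-i)-n\log k!-\log\Gamma(m+1)
$$
is concave for real $m>k-1$. Since $n\log(\mu/(\mu-k))=\log\mu$, differentiation gives
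$$
\phi'(\mu)=O(L/\mu),\qquad\phi''(\mu)=-\frac{1+ny}{\mu}(1+O(y)).
$$
On $[\mu/2,2\mu]$ we have $-\phi''\asymp L/\mu$, $\phi'''=O(L/\mu^2)$ and $\phi''''=O(L/\mu^3)$. At $\mu\pm\mu^{3/5}$, therefore, $\phi$ lies below $\phi(\mu)$ by an amount of order $L\mu^{1/5}$, and falls away with slope of order $L\mu^{-2/5}$. By concavity the non-central terms total $O(\exp(\phi(\mu)-\mu^{1/5}))$.

For central $m=\mu+d$, the ratio $e^{\phi(m)-\phi(\mu)}$ equals
$$
e^{\phi''(\mu)d^2/2}\left(1+\phi'(\mu)d+\frac{\phi'''(\mu)d^3}{6}
+O\left(\frac{L^2d^2}{\mu^2}+\frac{Ld^4}{\mu^3}+\frac{L^2d^6}{\mu^4}\right)\right).
$$
We may extend the sum of this expression to all integers $m$. By Poisson summation the odd terms are negligible, and
$$
eM=e^{\phi(\mu)}\sqrt{\frac{2\pi\mu}{1+ny}}\,\bigl(1+O(y+L/\mu)\bigr).
$$
Stirling's series gives $\prod_{i<k}(\mu-i)=(1+y)^{\mu+1/2}(k/(ey))^ke^{O(k/\mu^2)}$, and hence
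$$
e^{\phi(\mu)}=\frac{e^\mu}{\sqrt{2\pi}\,y^{nk}}\left(\frac{k^k}{e^kk!}\right)^n(1+O(L/\mu)).
$$
Both assertions follow. \qed

Let $\rho(\calc)$ be the number of blocks of $\calc$ which are equal to some other block. Then $\gamma(\calc)\le\rho(\calc)!$.

\begin{lemma}\label{repeats}
Summing over all $k$-covers, $\sum_\calc2^{\rho(\calc)}\le M(1+O(L^2/n))$.
\end{lemma}
\proof Take indeterminates $\zeta_1,\ldots,\zeta_n$, and write $\zeta^S=\prod_{i\in S}\zeta_i$ for nonempty $S\subseteq[n]$. For $\bfd\in\{0,\ldots,k\}^n$, the coefficient of $\prod_i\zeta_i^{k-d_i}$ in $\exp(\sum_S\zeta^S)=\exp(\prod_i(1+\zeta_i)-1)$ is
$$
M(\bfd)=e^{-1}\sum_{m\ge0}f_\bfd(m),\qquad f_\bfd(m)=\frac1{m!}\prod_{i=1}^n\binom m{k-d_i}.
$$
With $D=\sum d_i$, we claim that $M(\bfd)\le(15y)^DM$. We may assume $D\ge1$.

If $m\ge\mu/2$, then $k/(m-k)\le3y$, so $f_\bfd(m)\le(3y)^Df_{\bf0}(m)$. If $m<\mu/2$, put $m_0=\lceil\mu\rceil$ and $\theta=m/m_0\le1/2$. We have $\binom mj\le\theta^j\binom{m_0}j$, $\theta\le e^{-5(1-\theta)/4}$ and $m_0\log m_0\sim nk$. Therefore
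$$
\frac{f_\bfd(m)}{f_\bfd(m_0)}\le\theta^{nk-D}m_0^{m_0-m}\le e^{5D/4-nk/10}.
$$
There are at most $nk$ such $m$. Hence $M(\bfd)\le(3y)^D(1+e^{5D/4})M$, which proves the claim.

The sum in the lemma is the coefficient of $\prod_i\zeta_i^k$ in $\prod_S(1+\zeta^S+\sum_{j\ge2}(2\zeta^S)^j)$. This series is dominated coefficientwise by $\exp(\sum_S\zeta^S)\prod_S(1+\sum_{j\ge2}(2\zeta^S)^j)$. By the claim, the sum is at most
$$
M\prod_S\Bigl(1+\sum_{j\ge2}2^j(15y)^{j|S|}\Bigr)=M(1+O(ny^2)),
$$
as required. \qed

\subsection{Asymptotic enumeration for $k\le n^{20}$}

An improper cover has $\rho\ge2$. So Lemma~\ref{repeats} and Proposition~\ref{model} give
$$
M+3(s_{n,k}-t_{n,k})\le t_{n,k}+4(s_{n,k}-t_{n,k})\le M(1+O(L^2/n)).
$$
It follows that both $s_{n,k}$ and $t_{n,k}$ equal $M(1+O(L^2/n))$.

Next we compare $\Phi_\eps$ with $\Phi_0$. In this paragraph we assume only that $ny^2$ is bounded, and constants may depend on the bound. The left side of (\ref{saddle}) is at least $x(1+x)^{n-1}/2$, so $x\le2y$. Expanding the denominators gives
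\begin{gather*}
k=x(1+x)^{n-1}+O(y^2),\qquad\alpha=x(1+x)^{n-2}+O(y^2),\\
\beta=x(1+nx)(1+x)^{n-2}+O(y^2),\\
\log F=(1+x)^n-1+\tfrac\eps2\bigl((1+x^2)^n-1\bigr)+O(ny^3).
\end{gather*}
Thus $x=y(1+O(y^2/k))$ and $\alpha^{n-1}\beta=k^n(1+ny)\mu^{-1}e^{O(ny^2/k)}$. The derivative of $(1+\xi)^n-nk\log\xi$ with respect to $\log\xi$ is $O(ny^2)$ for $\xi$ between $x$ and $y$. So the values of this function at $x$ and $y$ differ by $O(ny^4/k)$. Altogether,
\begin{equation}\label{compare}
\Phi_\eps=\Phi_0\exp\left(\tfrac\eps2\bigl((1+y^2)^n-1\bigr)+O(ny^2/k+ny^3)\right).
\end{equation}

For $k\le n^{20}$ the exponent in (\ref{compare}) is $O(L^2/n)$, and Lemma~\ref{laplace} gives the formulae for $s_{n,k}$ and $t_{n,k}$. If $k\ge3$ and $m$ is central, the probability that some two columns coincide is at most $n^2/\binom m3=O(L^3/n)$. Every proper cover has probability $1/M$, so $t_{n,k}-v_{n,k}=O(ML^3/n)$. Since $v_{n,k}\le u_{n,k}\le s_{n,k}$, Theorem~\ref{covers} holds for $k\le n^{20}$.

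\subsection{Asymptotic enumeration for $k>n^{20}$}

Give the nonempty sets $S\subseteq[n]$ independent multiplicities $\xi_S$, with $\BP(\xi_S=j)$ proportional to $x^{j|S|}$. Here $j$ ranges over the nonnegative integers if $\eps=1$, and over $\{0,1\}$ if $\eps=-1$. The variance of $\xi_S$ is $\sigma_S^2:=\sigma_{|S|}^2$, which is nonincreasing in $|S|$. Let $D_i=\sum_{S\ni i}\xi_S$, so that $\BE D_i=k$ by (\ref{saddle}), and let $P=\BP(D_1=\cdots=D_n=k)$. Each $k$-cover (proper, if $\eps=-1$) has probability $x^{nk}/F$. So the number we seek is $Fx^{-nk}P$.

The covariance matrix $\Sigma$ of the $D_i$ has diagonal entries $V=\sum_{S\ni1}\sigma_S^2$, off-diagonal entries $V-\alpha$, and row sums $\beta$. Hence $\det\Sigma=\alpha^{n-1}\beta\le V^n$. Also $\alpha\ge V/2$, by the monotonicity of $\sigma_S$.

Put $b=1+\sigma_1$ and $N=V/b^2$. Then $N\ge n^{20}/6$. Indeed, if $\eps=-1$ then $V\ge k/2$ and $b\le3/2$. If $\eps=1$ and $x\le1/2$, then $V\ge k$ and $b^2\le6$. In the remaining case $b\le2\sigma_1$ and $\sigma_j^2\ge\sigma_1^2x^{j-1}/n^2$, so $N\ge(3/2)^{n-1}/(4n^2)$.

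Let $\chi_S$ be the characteristic function of $\xi_S-\BE\xi_S$. For $\theta\in{\mathbb R}^n$ write $\theta_S=\sum_{i\in S}\theta_i$ and $\|\theta\|=\max_i|\theta_i|$. Then
$$
P=(2\pi)^{-n}\int_{[-\pi,\pi]^n}\chi(\theta)\,d\theta,\qquad\chi(\theta)=\prod_S\chi_S(\theta_S).
$$
For either sign of $\eps$, direct calculation gives $|\chi_S(\omega)|^2\le(1+4\sigma_S^2\sin^2(\omega/2))^{-1}$. Choose $i$ with $|\theta_i|=\|\theta\|\le\pi$. For each $S\ni i$, at least one of $\theta_S$ and $\theta_{S\setminus\{i\}}$ is at distance at least $\|\theta\|/2$ from $2\pi{\mathbb Z}$; if $S=\{i\}$, the first is. Keeping one factor from each of these disjoint pairs, we get
\begin{equation}\label{charbound}
|\chi(\theta)|\le\prod_{S\ni i}\left(1+\frac{\sigma_S^2\|\theta\|^2}{\pi^2}\right)^{-1/2}
\le\left(1+\frac{b^2\|\theta\|^2}{\pi^2}\right)^{-N/2}.
\end{equation}
The last step uses $\sigma_S\le b$ and the concavity of the logarithm. The same pairing shows that $\theta^T\Sigma\theta=\sum_S\sigma_S^2\theta_S^2\ge V\|\theta\|^2/4$ on all of ${\mathbb R}^n$. So the right side of (\ref{charbound}) also bounds the Gaussian $\exp(-\theta^T\Sigma\theta/2)$.

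Let $r_0=\pi n/\sqrt V$. When $\|\theta\|=r_0\tau$, the right side of (\ref{charbound}) is $(1+n^2\tau^2/N)^{-N/2}\le(1+\tau^2)^{-n^2/2}$. Its integral over $\|\theta\|>r_0$ is therefore at most
$$
n(2r_0)^n\int_1^\infty\tau^{n-1}(2\tau)^{-n^2/2}\,d\tau\le(2\pi n)^n2^{-n^2/2}(\det\Sigma)^{-1/2}.
$$

If $\|\theta\|\le r_0$, then $|\theta_S|\le nr_0=o(1)$ for all $S$. The third derivative of $\log\chi_S(\omega)$ has modulus $|\zeta(1+\eps\zeta)/(1-\eps\zeta)^3|$, where $\zeta=x^{|S|}e^{{\rm i}\omega}$. This is at most $8b\sigma_S^2$ for $|\omega|\le\pi/2$; for $\eps=1$ use $1/(1-x)\le b$. Since $\sum_S\sigma_S^2\le nV$,
$$
\log\chi(\theta)+\tfrac12\theta^T\Sigma\theta=O\bigl(bnV(nr_0)^3\bigr)=O(n^7/\sqrt N)=O(n^{-3}).
$$
Combining the two regions,
\begin{equation}\label{llt}
P=(2\pi)^{-n/2}(\alpha^{n-1}\beta)^{-1/2}(1+O(n^{-3})).
\end{equation}
As $(k^{k+1/2}e^{-k}/k!)^n=(2\pi)^{-n/2}(1+O(n/k))$, this proves the formulae for $s_{n,k}$ and $t_{n,k}$.

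Finally, $\BP(\xi_S=0)\le(1+\sigma_S^2)^{-1/2}$ for either sign of $\eps$. So the probability that $1$ and $2$ lie in exactly the same blocks is at most
$$
\prod_{S\ni1,\ S\not\ni2}(1+\sigma_S^2)^{-1}\le(1+b^2)^{-\alpha/b^2}\le(1+b^2)^{-N/2}.
$$
By (\ref{llt}), $P\ge\frac12(2\pi Nb^2)^{-n/2}$. Thus the proportion of the covers being counted which are not restricted is at most $n^2(2\pi N)^{n/2}2^{-(N-n)/2}=O(1/n)$. This completes the proof of Theorem~\ref{covers}. \qed

If $(\log k)/\sqrt n\to a<\infty$, then $ny^2\to a^2$. So (\ref{transition}) follows from Theorem~\ref{covers} and (\ref{compare}).

\section{Line graphs: a probabilistic approach}

We first count the irreducible covers, and then show that almost all of them can be recovered from their graphs.

Put $z=w/n$, so that $\lambda=kz$ and $e^w=k/z$. For $k\le n$ we have $L/2\le w\le2L$. The definition of $y$ gives $nk=ny\,e^{ny+O(L^2/n)}$, whence $ny=w+O(L^2/n)$. So for central $m$,
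\begin{equation}\label{pz}
p:=k/m=z\bigl(1+O(n^{-0.39})\bigr).
\end{equation}

In Sections~4.1--4.3 we assume $3\le k\le cn/L$, so that $\lambda\le2c$. Set
$$
H=n^{1/100},\qquad r=\lceil10^{-4}L\rceil,\qquad h=2r.
$$
Then
\begin{equation}\label{small}
\sum_{j\le h}\frac{w^j}{j!}\le(2eL/h)^h\le(10^4e)^h\le H.
\end{equation}
Taking $c$ small makes $(4c)^r$ less than any prescribed negative power of $n$. We shall impose finitely many conditions of this kind.

A $j$-set has fewer than $2^{j-1}$ partitions into two parts, and each separates at least $j-1$ pairs. Hence $\delta_j\le(2\lambda)^{j-1}$, and for small $c$,
\begin{equation}\label{Lbound}
\Lambda\le we^{2\lambda w}\le n^{1/400},\qquad
\sum_{j>h}\delta_j\frac{w^j}{j!}\le e^w(2\lambda)^h\le\frac1n.
\end{equation}

\subsection{Technical results}

Call a block {\em robust} if it has at least three elements and its private graph is $2$-connected. A robust block is not repeated, and its private graph stays connected when one vertex or one edge is deleted. Call a set $S$ a {\em join} in a graph $G$ if the complement of the induced subgraph $G[S]$ is disconnected. A $k$-cover $\calc$ is {\em typical} if it has the following properties.
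\begin{itemize}
\item[(T1)] The number of blocks differs from $k/z$ by at most $Hn^{-1/3}k/z$.
\item[(T2)] Every block has at most $H$ elements, and every pair lies in at most $H$ blocks.
\item[(T3)] There are at most $kn^{2/3}$ non-robust blocks, and every element lies in at most $n^{2/3}$ of them.
\item[(T4)] For every $i$, at most $kn^{2/3}$ blocks lie within the closed neighbourhood of $i$ in $G(\calc)$.
\item[(T5)] For $2\le j\le h$, the proportion of $j$-sets which are joins in $G(\calc)$ is within $n^{-1/3}$ of $\delta_j$.
\end{itemize}

\begin{lemma}\label{typical}
The number $E$ of atypical $k$-covers is at most $s_{n,k}\exp(-n^{1/300})$.
\end{lemma}
\proof It suffices to show that the matrix model gives an atypical cover with probability $O(e^{-H})$. For then Proposition~\ref{model} bounds the number of atypical covers with $\rho\le\sqrt H$ by $O(MH^{\sqrt H}e^{-H})$, and Lemma~\ref{repeats} bounds the number of covers with $\rho>\sqrt H$ by $O(M2^{-\sqrt H})$. By Lemma~\ref{laplace} we may fix a central $m$. Note that $m\le nk$ and $kp\le2\lambda$.

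We use McDiarmid's inequality \cite{McD}: if a function of at most $n$ independent variables changes by at most $\ell$ when one variable is changed, then it differs from its mean by $a$ or more with probability at most $2\exp(-2a^2/(n\ell^2))$.

A given row has more than $H$ elements with probability at most $(enp/H)^H$. Two given columns share more than $H$ rows with probability at most $(ekp/H)^H$. A union bound deals with (T2).

For (T3), count empty rows as non-robust. By (\ref{pz}) and (\ref{small}), even if one column is ignored, a given row has fewer than $h$ elements with probability at most
$$
\sum_{j<h}\frac{(np)^j}{j!}(1-p)^{n-1-j}\le2He^{-w}\le n^{-0.9}.
$$
Now condition on the row being a set $B$ of size $j\ge h$. Given also $K_a$ for some $a\in B$, the pairs $\{a,b\}\subseteq B$ fail to be private independently, each with probability at most $kp$. So, for small $c$, with probability at least $1-j2^j(2\lambda)^{j/3}\ge1-1/n$ every element of $B$ is in fewer than $j/3$ non-private pairs in $B$. The private graph then has minimum degree at least $j/2$, and so is $2$-connected. Thus a given row is non-robust with probability at most $n^{-1/2}$, and the same holds conditionally on its containing a given element $i$.

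The expected number of non-robust rows is therefore at most $kn^{1/2}$. Changing $K_b$ affects the robustness only of rows in the old or the new $K_b$. McDiarmid's inequality with $\ell=2k$ gives the first part of (T3), with failure probability at most $2\exp(-n^{1/3}/8)$. Since this also bounds the number of empty rows, (T1) follows from (\ref{pz}).

For the second part of (T3), fix $K_i$ and condition on $|K_b\cap K_i|\le H$ for all $b\ne i$. This event is implied by (T2), has probability at least $1/2$, and leaves the columns independent. By symmetry, the number of non-robust rows in $K_i$ has conditional mean at most $2kn^{-1/2}\le n^{1/2}$. We may take $\ell=2H$, so the failure probability is at most $2\exp(-n^{1/3}/(8H^2))$ for each $i$.

For (T4), fix $K_i$. Given that a row outside $K_i$ equals $B$, the elements of $B$ are adjacent to $i$ independently, each with probability at most $2\lambda$. So the expected number of rows within the closed neighbourhood of $i$ is at most $k+m(n^{-0.9}+(2\lambda)^h)\le kn^{1/2}$. McDiarmid's inequality applies again with $\ell=2k$.

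For (T5), expose $K_1,\ldots,K_j$ in turn. Suppose that $K_1,\ldots,K_i$ have pairwise intersections of size at most $H$, and let $I\subseteq[i]$. The union of the $K_b$ with $b\in I$ has size $a=|I|k+O(h^2H)$, and $a\le hk$. So $K_{i+1}$ misses this union with probability
$$
\prod_{d=0}^{a-1}\left(1-\frac k{m-d}\right)=e^{-ap(1+O(hp))}=e^{-|I|\lambda}+O(n^{-3/8}).
$$
By inclusion-exclusion, the set of non-neighbours of $i+1$ in $[i]$ is within total variation distance $O(3^hn^{-3/8})$ of a set containing each element independently with probability $e^{-\lambda}$. Summing over $i$, and using $3^h\le H$, we see that $[j]$ is a join with probability $\delta_j+o(n^{-1/3})$. McDiarmid's inequality with $\ell=h/n$ now gives (T5), with failure probability at most $2h\exp(-n^{1/3}/(2h^2))$. \qed

The {\em weight} of a multiset $\cald$ of nonempty sets is $z^d$, where $d=\sum_{S\in\cald}|S|$. The total weight of the sets containing a given nonempty set $A$ is
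\begin{equation}\label{weight}
\sum_{S\supseteq A}z^{|S|}\le z^{|A|}e^w=\lambda z^{|A|-2}.
\end{equation}

For $0\le\tau\le1$ define
$$
Z(\tau)=\sum_\calc\tau^{X(\calc)},
$$
the sum being over all $k$-covers, with $0^0=1$. Thus $Z(1)=s_{n,k}$, and $Z(0)$ counts the irreducible covers.

\begin{lemma}\label{dissolve}
Let $\cald$ be a multiset of at most $H$ nonempty sets, of weight $z^d$.
\begin{itemize}
\item[{\rm(i)}] At most $2z^dZ(0)$ typical irreducible covers contain $\cald$.
\item[{\rm(ii)}] The sum of $\tau^{X(\calc)-1}$, over the typical covers $\calc\supseteq\cald$ in which some member of $\cald$ is splittable, is at most $2z^dZ(\tau)$.
\item[{\rm(iii)}] If $\cald=\{S\}$, the sum in {\rm(ii)} is at most
$$
\bigl(1+O(n^{-1/4})\bigr)z^{|S|}\sum_{\calc':\ S\ \mathrm{is\ a\ join\ in}\ G(\calc')}\tau^{X(\calc')}.
$$
\end{itemize}
\end{lemma}
\proof Let $\calc\supseteq\cald$ be typical, and in this proof let $m$ be its number of blocks. Then $d\le H^2$ and $k/m\le H/n$. Fix a list $i_1,\ldots,i_d$ of the elements of the members of $\cald$, with repetitions, and let $U$ be the set of elements listed. Choose blocks $B_1,\ldots,B_d$ of $\calc$ independently and uniformly, and let $T$ be their union. Call the choice {\em good} if
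\begin{itemize}
\item[(a)] each $B_a$ is robust, misses $U$, and contains a non-neighbour of $i_a$;
\item[(b)] the $B_a$ are pairwise disjoint;
\item[(c)] no non-robust block meets both $U$ and $T$;
\item[(d)] no block meeting $U$ contains two elements of $T$.
\end{itemize}
By (T2)--(T4), conditions (a), (b) and (c) fail with probabilities at most
$$
d(2kn^{2/3}+dk)/m,\qquad d^2Hk/m,\qquad d^2n^{2/3}Hk/m.
$$
At most $dkH^2$ pairs lie in blocks meeting $U$, and each lies in $T$ with probability at most $dH/m+(dk/m)^2$. So (d) fails with probability $O(H^{10}/n)$. All four bounds are $O(n^{-1/4})$. By (T1), the number of good choices is $(1+O(n^{-1/4}))(k/z)^d$. They are distinct as sequences of sets, because robust blocks are not repeated.

For a good choice, form a $k$-cover $\calc'$ by deleting $\cald$ and replacing each $B_a$ by $B_a\cup\{i_a\}$. The only pairs which gain a block are the pairs $\{i_a,b\}$ with $b\in B_a$, and these are all different by (a) and (b). The block $B_a\cup\{i_a\}$ is not splittable: the private pairs of $B_a$ stay private, and $i_a$ forms a private pair with its former non-neighbour. By (b), (c) and (d), every other surviving block loses at most one private pair, and loses none unless it is robust. So no block becomes splittable. Hence $X(\calc')\le X(\calc)$, with strict inequality if a member of $\cald$ was splittable. If $\cald=\{S\}$ and $S$ was splittable, then $S$ is a join in $G(\calc')$, since its non-private pairs are still covered.

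Given $\calc'$, both $\calc$ and the good choice are determined by the sets $B_a\cup\{i_a\}$. There are at most $k^d$ possibilities for these. All three assertions follow by double counting. \qed

A {\em star} consists of an $r$-set $R$, an element $a\notin R$, a partition of $R$ into parts $R_1,\ldots,R_j$, and sets $B\supseteq R$ and $A_i\supseteq R_i\cup\{a\}$ for $1\le i\le j$. We call $B$ its {\em base}. Its weight is that of the multiset $\{B,A_1,\ldots,A_j\}$, and a cover contains the star if it contains this multiset. So a cover contains a star with base $B$ whenever some element is joined to $r$ other elements of the block $B$ through blocks other than $B$.

A {\em false clique} consists of an $h$-set $Q$, a family $\cala$ of distinct subsets of $Q$ with sizes in $[2,r-1]$ which covers all pairs in $Q$, and a set $S_A$ with $S_A\cap Q=A$ for each $A\in\cala$. Weight and containment refer to $\{S_A:A\in\cala\}$. Stars and false cliques involve at most $h^2\le H$ blocks.

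\begin{lemma}\label{rare}
The total weight of all stars is at most $1/n$, and so is the total weight of all false cliques.
\end{lemma}
\proof Building a partition of $R$ one element at a time shows that the sum of $\prod_i\lambda z^{|R_i|-1}$ over all partitions is at most $(\lambda+rz)^r$. By (\ref{small}) and (\ref{weight}), the stars have total weight at most
$$
n\binom nrz^re^w(\lambda+rz)^r\le n^3H(3c)^r\le1/n.
$$

For false cliques, fix $Q$ and $\cala$. Let $f$ be the number of $2$-sets in $\cala$, and let $g=\sum_{A\in\cala}(|A|-2)$. By (\ref{weight}), the choices of the $S_A$ have total weight at most $\lambda^fz^g$. Since $\binom j2\le(j-2)(j+3)/2$ for $j\ge3$, we have $\binom h2\le f+g(r+2)/2$. So either $g\ge3r$ or $f\ge r^2/3$. For small $c$, both cases give $\lambda^{f/2}z^{5g/6}\le n^{-2.4r}$. On the other hand,
$$
\sum_\cala\lambda^{f/2}z^{g/6}\le\exp\Bigl(h^2\sqrt\lambda+\sum_{j\ge3}h^jz^{(j-2)/6}\Bigr)\le n^{0.2r}.
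$$
There are at most $n^{2r}$ sets $Q$, so the total weight is at most $n^{-0.2r}\le1/n$. \qed

\subsection{Asymptotic enumeration of irreducible covers}

\begin{lemma}\label{irreducible}
We have $Z(0)=s_{n,k}e^{-\Lambda}(1+O(n^{-1/5}))$.
\end{lemma}
\proof We shall show that, uniformly for $0\le\tau\le1$,
\begin{equation}\label{ode}
|Z'(\tau)-\Lambda Z(\tau)|\le\eta Z(\tau)+O(n^2E),\qquad\mbox{where }\eta=O(n^{-1/5}).
\end{equation}
Integrating the derivatives of $e^{-(\Lambda\pm\eta)\tau}Z(\tau)$ over $[0,1]$ then gives
$$
e^{-\Lambda-\eta}Z(1)-O(n^2E)\le Z(0)\le e^{-\Lambda+\eta}Z(1)+O(n^2E).
$$
This implies the lemma, since Lemma~\ref{typical} and (\ref{Lbound}) give $n^2E=O(s_{n,k}e^{-\Lambda}/n)$.

For both halves of (\ref{ode}) we use the following consequence of (\ref{small}) and (\ref{Lbound}):
\begin{equation}\label{Lsum}
\sum_{j=2}^h\binom njz^j\bigl(\delta_j+O(n^{-1/4})\bigr)=\Lambda+O(n^{-1/5}).
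\end{equation}

We first bound $Z'(\tau)=\sum_\calc X(\calc)\tau^{X(\calc)-1}$ from above. Atypical covers contribute at most $nkE$. For a typical cover, $X(\calc)$ is at most the sum of
\begin{itemize}
\item the number of distinct sets $S$ with $2\le|S|\le h$ which are splittable blocks;
\item the number of stars in $\calc$ with splittable base;
\item the number of pairs $(S,j)$, with $2\le j\le H$, such that $S$ is a splittable block occurring at least $j$ times.
\end{itemize}
Indeed, a splittable block of size greater than $h$ has two parts with no private pair between them. One part has at least $r$ elements, so the block is the base of a star. The third item accounts for further copies, of which there are fewer than $H$ by (T2).

By Lemma~\ref{dissolve}(iii), together with (T5) and (\ref{Lsum}) for typical $\calc'$ and (\ref{small}) for atypical $\calc'$, the first item contributes at most $(\Lambda+O(n^{-1/5}))Z(\tau)+O(HE)$. By Lemmas~\ref{dissolve}(ii) and~\ref{rare}, the second contributes at most $2Z(\tau)/n$. By Lemma~\ref{dissolve}(ii), the third contributes at most $2Z(\tau)\sum_S\sum_{j\ge2}z^{j|S|}=O(nz^2)Z(\tau)$. This proves the upper bound.

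For the lower bound we reverse the switching. Let $\calc$ be typical and let $2\le j\le h$. Choose a $j$-set $S$, and for each $i\in S$ choose a block $B_i$ containing $i$. Call one of these $\binom njk^j$ choices {\em admissible} if
\begin{itemize}
\item[(a)] each $B_i$ is robust;
\item[(b)] $B_i\cap S=\{i\}$ for each $i\in S$;
\item[(c)] no block contains three elements of $S$;
\item[(d)] no non-robust block contains two elements of $S$.
\end{itemize}
By (T2) and (T3), the proportions of choices violating these conditions are at most
$$
hHn^{-1/3},\qquad h^2H/(n-1),\qquad nk(hH/n)^3,\qquad kn^{2/3}(hH/n)^2.
$$
Each is $O(n^{-1/4})$. So by (T5) there are at least $(\delta_j-O(n^{-1/4}))\binom njk^j$ admissible choices in which $S$ is a join in $G(\calc)$.

For such a choice, form a $k$-cover $\calc'$ by replacing each $B_i$ by $B_i\setminus\{i\}$ and adding the block $S$. Only pairs in $S$ gain a block. By (a) and (b), the blocks $B_i\setminus\{i\}$ are not splittable. By (c) and (d), any other old block loses at most one private pair, and loses none unless it is robust. By (b), every edge of $G(\calc)$ within $S$ is still covered by an old block, so $S$ is splittable. Hence $1\le X(\calc')\le X(\calc)+1$, and $\tau^{X(\calc)}\le\tau^{X(\calc')-1}$.

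Given $\calc'$ and $S$, the cover $\calc$ and the choice are determined by the sets $B_i\setminus\{i\}$. As $\calc'$ has one more block than the typical cover $\calc$, there are at most $(1+O(n^{-1/4}))(k/z)^j$ possibilities for these. Double counting and (\ref{Lsum}) give
$$
Z'(\tau)\ge\bigl(\Lambda-O(n^{-1/5})\bigr)\sum_{\calc\ \mathrm{typical}}\tau^{X(\calc)}
\ge\bigl(\Lambda-O(n^{-1/5})\bigr)Z(\tau)-\Lambda E.
$$
This completes the proof of (\ref{ode}). \qed

\subsection{Asymptotic enumeration of line graphs}

Call a block {\em small} if it has fewer than $h$ elements, and {\em large} otherwise. Call a cover {\em clean} if it is irreducible and restricted, it contains no star and no false clique, and its small blocks are pairwise disjoint.

\begin{lemma}\label{clean}
There are $Z(0)(1-O(n^{-0.9}))$ clean covers, and distinct clean covers have distinct graphs.
\end{lemma}
\proof By Lemmas~\ref{typical} and~\ref{irreducible} and (\ref{Lbound}), $E=O(Z(0)/n)$. So for the first assertion we need only consider typical covers, to which Lemma~\ref{dissolve}(i) applies. Stars and false cliques are dealt with by Lemma~\ref{rare}. By (\ref{small}), the pairs of intersecting small sets, equal or not, have total weight at most $n(zH)^2=O(n^{-0.9})$. If $k>H$, a typical cover is restricted by (T2). If $3\le k\le H$, a cover which is not restricted has three blocks containing a common pair. By (\ref{weight}), such triples have total weight at most $n^2\lambda^3\le n^2(Hz)^3=O(n^{-0.9})$. This proves the first assertion.

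Now let $\calc$ be clean and let $G=G(\calc)$. As there is no star, an element outside a block has fewer than $r$ neighbours in it. So every large block is a maximal clique of $G$, and a clique sharing at least $r$ elements with a block lies within that block. Every clique $Q$ of size $h$ does share $r$ elements with some block. Otherwise the distinct intersections of size at least two of $Q$ with the blocks would give a false clique. Hence every clique of size at least $h$ lies within a block. Large blocks are not repeated, since $\calc$ is irreducible. Therefore the large blocks are precisely the maximal cliques of $G$ of size at least $h$.

It follows that $G$ determines the set $U$ of elements lying in fewer than $k$ large blocks. This set is the disjoint union of the small blocks. The edges of $G$ lying in no large block are exactly the private pairs of the small blocks. Since no block is splittable, the small blocks are the components of the graph formed by these edges on $U$. Thus $G$ determines $\calc$. \qed

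Proposition~\ref{upper} and Lemma~\ref{clean} give $Z(0)(1-O(n^{-0.9}))\le l_{n,k}\le Z(0)$. Together with Lemma~\ref{irreducible}, this proves (\ref{lasymp}).

\subsection{The threshold}

By Theorem~\ref{covers}, $u_{n,k}\sim s_{n,k}$ for $k\ge3$. So to prove (\ref{threshold}) it suffices to find the limit of $l_{n,k}/s_{n,k}$. Passing to subsequences, we treat three ranges separately.

Suppose first that $k\le cn/L$. The term $j=2$ of $\Lambda$ is $(1-e^{-\lambda})w^2/2\asymp kL^3/n$, so $\Lambda\to\infty$ if $\kappa=\infty$. If $\kappa<\infty$, then $\lambda w^2$ is bounded, and the terms with $j\ge3$ total $O(\lambda^2w^3)=o(1)$. Hence $\Lambda=kw^3/(2n)+o(1)$. This tends to $4\kappa$, because $w\le2L$, and $w\sim2L$ when $\kappa>0$. Now apply (\ref{lasymp}).

Suppose next that $cn/L<k\le n$, so that $\kappa=\infty$ and $q=1-e^{-\lambda}$ is bounded away from $0$. In the matrix model with a central $m$, let $Y$ count the ordered pairs of rows of the form $\{a\},\{b\}$ with $a$ adjacent to $b$. For $j\le4$, the probability that $j$ given rows are given singletons is asymptotic to $p^je^{-jnp}\sim(p/m)^j$, by (\ref{pz}). If the $j$ elements are distinct then, conditionally on this event, the rest of their columns are independent uniform $(k-1)$-subsets of the other $m-j$ rows. Two such subsets meet with probability $q+o(1)$. Consequently
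$$
\BE Y\sim qw^2,\qquad\BE Y^2\le(1+o(1))q^2w^4+O(w^3),
$$
where the last term accounts for coinciding rows or elements. By Chebyshev's inequality, $Y\ge w$ with probability tending to $1$. Since $t_{n,k}\sim M\sim s_{n,k}$, Proposition~\ref{model} shows that $Y\ge w$ for almost all $k$-covers. Merging two adjacent singletons into one block does not change the graph. So almost every cover is proper and shares its graph with at least $w/2$ other covers. Hence $l_{n,k}=o(s_{n,k})$.

Finally, suppose that $k>n$. Adding singletons shows that $s_{n,k}\ge s_{n,n}$, and the term $m=2n$ of $M_{n,n}$ gives $s_{n,n}\ge2^{n^2}/(e(2n)!)$. Therefore $l_{n,k}\le2^{\binom n2}=o(s_{n,k})$. This completes the proof of Theorem~\ref{lines}. \qed

\end{document}
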